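\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{A short proof of Zhu's Gauss-Bonnet inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed orientable manifold of dimension at most five whose universal covering has no homology above degree two. J.~Zhu showed that every non-flat metric of nonnegative scalar curvature on $M$ has Gauss-Bonnet quantity at most $8\pi$, and he determined the case of equality. We give a short proof of this theorem and of its dominated version. All the hypersurfaces we use are closed, and the required sphere is a component of a single area minimizer in a generic homology class. No Plateau problem, free boundary problem, inductive slicing or gluing of disks is needed.
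\end{abstract}
\maketitle

\section{Introduction}

\subsection{Gauss-Bonnet inequality}
By the Gauss-Bonnet formula, every metric on the $2$-sphere has total scalar curvature $8\pi$. Schoen and Yau \cite{SY79} found that the same number bounds the integral of the \emph{ambient} scalar curvature over a two-sided stable minimal sphere in a $3$-manifold. To carry this bound to higher dimensions, Zhu \cite{Zhu22} attached to a closed connected Riemannian manifold $(M,g)$ with $\pi_2(M)\ne0$ the \emph{Gauss-Bonnet quantity}
\[
Q_{GB}(M,g)=\inf_s\int_{\mathbf S^2}R(g)\circ s\,\mathrm d\mu_{s^*g}.
\]
Here $R(g)$ is the scalar curvature and $s:\mathbf S^2\to M$ runs over all homotopically non-trivial smooth maps. The product of $\mathbf S^2$ with a small round $\mathbf S^3$ shows that $Q_{GB}$ has no universal upper bound. The main theorem of \cite{Zhu22} recovers the sharp bound from a condition on the universal covering.

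\begin{theorem}[Zhu]\label{Thm: main}
Let $(M^n,g)$, $2\le n\le5$, be closed, connected and orientable, with $R(g)\ge0$. Suppose that its universal covering $\hat M$ satisfies $H_k(\hat M,\mathbf Z)=0$ for $k\ge3$. If $g$ is not flat, then
\[
\pi_2(M)\neq0\quad\text{and}\quad Q_{GB}(M,g)\le8\pi.
\]
Equality occurs exactly when $\hat M$ is isometric to a product $(\mathbf S^2,g_1)\times\mathbf R^{n-2}$ in which $g_1$ has nonnegative curvature.
\end{theorem}

We prove directly the dominated version, which contains Theorem \ref{Thm: main} as the case of the identity map. It is also due to Zhu, who assumes the vanishing of integral homology. Rational homology is enough for our argument.

\begin{theorem}\label{Thm: dominated}
Let $F:M\to M_0$ be a map of non-zero degree between closed connected oriented $n$-manifolds, $2\le n\le5$. Suppose that the universal covering $X$ of $M_0$ satisfies $H_k(X,\mathbf Q)=0$ for $k\ge3$. Then every metric $g$ on $M$ with $R(g)\ge0$ obeys the conclusion of Theorem \ref{Thm: main}.
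\end{theorem}

Write $\sys_2(M,g)$ for the infimum of the areas of homotopically non-trivial $2$-spheres. The next consequence was drawn in \cite{Zhu22}. It relates the theorem to the systolic estimates of \cite{BBN} and \cite{Zhu20}.

\begin{corollary}\label{Cor: systole}
If $M$ is as in Theorem \ref{Thm: dominated} and $R(g)>0$, then $\pi_2(M)\ne0$ and
\[
\min_MR(g)\cdot\sys_2(M,g)\le8\pi.
\]
Equality occurs exactly when $\hat M$ is the product of a round $\mathbf S^2$ and $\mathbf R^{n-2}$.
\end{corollary}

\subsection{Earlier work and the present proof}
Theorem \ref{Thm: main} refines the aspherical conjecture in dimensions at most five. That case of the conjecture was settled by Chodosh and Li \cite{CL} and by Gromov \cite{Gro20}, following an outline of Schoen and Yau \cite{SY87} in dimension four. Recent preprints \cite{OAIa,OAIb} announce the conjecture, and a codimension two width bound, in all dimensions. Those statements contain no sharp area bound and are not used here.

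The proof in \cite{Zhu22} first builds a $3$-manifold $N$ linked with a geodesic line, from a Plateau problem in a non-compact manifold and a $\mu$-bubble. It then runs a quantitative form of the slice-and-dice procedure of \cite{CL}. Thus $N$ is sliced by repeated minimization in manifolds with boundary, a process which must be shown to stop (see also \cite[Lemma 2.5]{BLM}), and is diced by free boundary $\mu$-bubbles. The curvature integral of each sphere and disk is recorded, and a case analysis selects pieces that glue to a non-trivial sphere.

We keep the linking and filling strategy of \cite{SY87,CL,Gro20}, and Zhu's idea of enlarging the metric in a direction of negative Ricci curvature. We obtain $N$ from two successive closed $\mu$-bubbles; compare the iterated $\mu$-bubbles of \cite{GZ}. The main savings come from three observations which, to our knowledge, are new in this setting.

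\begin{enumerate}
\item \emph{The sharp constant is independent of the dicing.} The group $H_2(N)$ is spanned by spheres with curvature integral below $8\pi$. So it suffices to show that $H_2(N)\to H_2(X)$ is non-zero. If this map is zero, then every closed surface in $N$ bounds in $X$, and \emph{any} decomposition of $N$ along disjoint closed surfaces into pieces of bounded diameter gives a contradiction. The area and genus of these surfaces play no role, so nothing has to be selected or glued.

\item \emph{One minimization does all the slicing.} The components of an area minimizer in a generic class already span $H_2(N)$ (Lemma \ref{Lem: spanning}).

\item \emph{A covering space replaces the free boundary.} Each sliced piece lifts to a complete covering of $N$ with zero first Betti number. It can then be diced by level sets of an approximate distance function (Proposition \ref{Prop: pieces}).
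\end{enumerate}

The conclusion of Proposition \ref{Prop: pieces} is a form of the known Urysohn width bound for $3$-manifolds; see \cite{GL,CL,Gro20,Gro19,LM} and the recent \cite{OAIc}, where the sliced pieces are doubled and smoothed. The plan of cutting first along minimal spheres and then according to distance comes from these works. We prove the proposition in full.

Apart from textbook geometry and topology, we rely on three standard results. All three are also used in \cite{Zhu22}.

\begin{itemize}
\item[(A)] \emph{Existence of $\mu$-bubbles} (\cite[Proposition 12]{CL}; see also \cite{Gro19} and \cite[Proposition 2.1]{Zhu21}). Let $B$ be a compact Riemannian manifold of dimension at most $7$ whose boundary components are divided into two non-empty sets $\partial_\pm B$. Let $\phi\in C^\infty(B)$, and let $h\in C^\infty(\Int B)$ tend to $\pm\infty$ at $\partial_\pm B$. Let $\Omega_0$ be a collar of $\partial_+B$. Then
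\[
\int_{\partial^*\Omega\cap\Int B}e^\phi-\int_B(\chi_\Omega-\chi_{\Omega_0})he^\phi
\]
has a smooth minimizer among Caccioppoli sets with $\Omega\triangle\Omega_0\Subset\Int B$.

\item[(B)] \emph{Minimization in homology} (\cite[5.1.6, 5.4.15]{Fed}). In a closed oriented Riemannian $3$-manifold, each integral $2$-dimensional homology class has a representative $\sum m_iS_i$ of least area. Here the $m_i$ are positive integers, and the $S_i$ are finitely many disjoint, closed, connected, oriented, smoothly embedded surfaces.

\item[(C)] \emph{Splitting} (\cite[Theorem 3]{CG}). If $M$ is closed and $\Ric\ge0$, then $\hat M$ is isometric to $K\times\mathbf R^k$ with $K$ compact, and $\pi_1(M)$ contains $\mathbf Z^k$ with finite index.
\end{itemize}

Section 2 constructs $N$ and studies its geometry. Section 3 finds the sphere and proves the theorems.

\section{Preparations}

From now on homology has rational coefficients. Manifolds are oriented and may be disconnected, and submanifolds carry the induced metric. Throughout this section we fix $\epsilon>0$ and put
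\[
D=\frac{4\pi}{\sqrt\epsilon}+3.
\]

\subsection{Weighted scalar curvature and cutting}
This subsection is standard, but we include the proofs. We use Perelman's weighted scalar curvature \cite{Per}.

\begin{definition}
For a smooth function $\phi$ on $(V,g)$ set
\[
R_\phi(g)=R(g)-2\Delta\phi-|\nabla\phi|^2.
\]
Given a continuous function $\sigma$, we write $R^*(V)>\sigma$ if there is a $\phi$ with $R_\phi(g)>\sigma$ at every point.
\end{definition}

This condition passes to coverings and to products with flat tori. Restrictions and pullbacks of $\sigma$ are again called $\sigma$. The following computation goes back to \cite{SY79,FS,GL}; for this form of it see, for example, \cite[Section 2]{OAIc}.

\begin{lemma}[Descent lemma]\label{Lem: descent}
Let $\Sigma\subset(V,g)$ be a closed hypersurface with unit normal $\nu$, and let $h$ be smooth near $\Sigma$. Suppose that $\Sigma$ minimizes $\int_{\Sigma'}e^\phi-\int_Uhe^\phi$ among nearby hypersurfaces $\Sigma'$, where $U$ is the signed region from $\Sigma$ to $\Sigma'$. Then there is $\psi\in C^\infty(\Sigma)$ with
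\[
R_\psi(g|_\Sigma)\ge R_\phi(g)+h^2-2|\nabla h|.
\]
\end{lemma}

\begin{proof}
Let $A$ be the second fundamental form and $H=\Div_\Sigma\nu$. The first variation gives $H+\phi_\nu=h$. The second variation shows that the operator
\[
-\Delta_\Sigma-\nabla_\Sigma\phi\cdot\nabla_\Sigma-q,\qquad
q=\Ric(\nu,\nu)+|A|^2-\nabla^2\phi(\nu,\nu)+h_\nu,
\]
is nonnegative on $L^2(\Sigma,e^\phi)$. On each component of $\Sigma$ take a positive first eigenfunction $e^v$. Then $-\Delta_\Sigma v-\nabla_\Sigma\phi\cdot\nabla_\Sigma v\ge q+|\nabla_\Sigma v|^2$, so $\psi=\phi+v$ satisfies
\[
R_\psi(g|_\Sigma)\ge R(g|_\Sigma)-2\Delta_\Sigma\phi-|\nabla_\Sigma\phi|^2+2q.
\]
Now insert the identities
\begin{align*}
R(g|_\Sigma)&=R(g)-2\Ric(\nu,\nu)+H^2-|A|^2,\\
\Delta_\Sigma\phi&=\Delta\phi-\nabla^2\phi(\nu,\nu)-H\phi_\nu,\\
|\nabla_\Sigma\phi|^2&=|\nabla\phi|^2-\phi_\nu^2.
\end{align*}
The right side becomes $R_\phi(g)+(H+\phi_\nu)^2+|A|^2+2h_\nu$, which proves the claim.
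\end{proof}

\begin{lemma}[Cutting lemma]\label{Lem: cutting}
Let $V$ be a manifold without boundary with $2\le\dim V\le5$ and $R^*(V)>\sigma$. Let $\rho:V\to\mathbf R$ be $1$-Lipschitz on each component and have compact sublevel sets. Then for every $a\in\mathbf R$ there is a compact smooth region $\Omega\subset V$, possibly with empty boundary, such that
\[
\{\rho\le a\}\subset\Int\Omega,\qquad\Omega\subset\{\rho<a+D\},\qquad R^*(\partial\Omega)>\sigma-\epsilon.
\]
\end{lemma}

\begin{proof}
Take a smooth $\tilde\rho$ with $|\tilde\rho-\rho|<1$ and $|\nabla\tilde\rho|\le2$. Put $\ell=4\pi/\sqrt\epsilon$, and choose $b\in(a+1,a+2)$ such that $b$ and $b+\ell$ are regular values of $\tilde\rho$. In the interior of the compact manifold $B=\{b\le\tilde\rho\le b+\ell\}$ define
\[
h=\sqrt\epsilon\,\cot\Bigl(\frac{\sqrt\epsilon}4(\tilde\rho-b)\Bigr),
\qquad\text{so that}\qquad 2|\nabla h|\le h^2+\epsilon.
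\]
Let $\Omega$ be the union of $\{\tilde\rho\le b\}$, the components of $B$ that miss the level $b+\ell$, and the minimizers given by (A) in the components that meet both levels. The two inclusions hold by construction, and Lemma \ref{Lem: descent} gives the curvature bound.
\end{proof}

\begin{corollary}\label{Cor: surface}
A closed connected surface $S$ with $R^*(S)>\sigma\ge\epsilon$ is a sphere, and it satisfies $\int_S\sigma<8\pi$ and $\diam S<D$.
\end{corollary}

\begin{proof}
The first two claims follow from
\[
0<\int_S\sigma<\int_SR_\phi\le\int_SR=4\pi\chi(S).
\]
For any $p\in S$, apply Lemma \ref{Lem: cutting} with $\rho=\dist(p,\cdot)$ and $a=0$. Then $R^*(\partial\Omega)>0$. But every weight $\psi$ on a circle has $\int R_\psi=-\int|\psi'|^2\le0$. Hence $\partial\Omega$ is empty, and $S=\Omega\subset\{\rho<D\}$.
\end{proof}

\subsection{Linking a geodesic line}
The manifold $N$ below is modelled on the intersection of two large distance spheres, each passing through the center of the other.

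\begin{lemma}[Linking lemma]\label{Lem: linking}
Let $X$ be a complete connected $5$-manifold with $H_4(X)=0$, and let $\gamma:\mathbf R\to X$ be a line, that is, a distance preserving map. Let $Y$ be a $5$-manifold with $R^*(Y)>\sigma$, and let $f:Y\to X$ be a smooth proper map of non-zero degree that does not increase lengths. Then for every $L>0$ there is a closed $3$-manifold $N\subset Y$ such that
\[
R^*(N)>\sigma-2\epsilon,\qquad\dist(f(N),\gamma)>L,\qquad f_*[N]\ne0\ \text{ in }H_3(X\setminus\gamma).
\]
\end{lemma}

\begin{proof}
Put $a=2L+2D$ and
\[
\rho_0(y)=\dist(f(y),\gamma(0)),\qquad\rho_1(y)=\dist(f(y),\gamma(a)).
\]
Apply Lemma \ref{Lem: cutting} to $\rho_0$ on $Y$ at the level $a$, and call the resulting region $\Omega$. Apply it again to $\rho_1$ on the closed manifold $\Sigma=\partial\Omega$ at the level $a-D$, and call the resulting region $E\subset\Sigma$. Then $N=\partial E$ satisfies $R^*(N)>\sigma-2\epsilon$.

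On $N$ we have $|\rho_0-a|<D$ and $|\rho_1-a|<D$. Let $y\in N$, $t\in\mathbf R$ and $r=\dist(f(y),\gamma(t))$. The triangle inequality gives
\[
\bigl||t|-a\bigr|<r+D,\qquad\bigl||t-a|-a\bigr|<r+D.
\]
Thus $t$ is within $r+D$ of both $\{-a,a\}$ and $\{0,2a\}$. These two sets are at distance $a$, so $r>a/2-D=L$.

Next suppose that $y\in\Sigma$ and $f(y)=\gamma(t)$, so that $a<|t|<a+D$. If $t>0$, then $\rho_1(y)<D\le a-D$, and so $y\in\Int E$. If $t<0$, then $\rho_1(y)>a$, and so $y\notin E$. With $\gamma_+=\gamma|_{[0,\infty)}$, the intersection numbers therefore satisfy
\[
f_\#E\cdot\gamma=f_\#\Sigma\cdot\gamma_+=\pm\deg f\ne0.
\]
To see the second equality, perturb $f$ into general position. Then $\Omega\cap f^{-1}(\gamma_+)$ is a compact oriented $1$-manifold whose boundary consists of $\Sigma\cap f^{-1}(\gamma_+)$ and the whole fiber $f^{-1}(\gamma(0))$.

If $f_\#N=\partial C$ for a chain $C$ in $X\setminus\gamma$, then the $4$-cycle $f_\#E-C$ has non-zero intersection number with the properly embedded line $\gamma$. This is impossible because $H_4(X)=0$.
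\end{proof}

\subsection{Slicing and dicing by closed surfaces}

\begin{lemma}[Spanning lemma]\label{Lem: spanning}
Let $N$ be a closed $3$-manifold with $R^*(N)>\sigma\ge\epsilon$. Then $H_2(N)$ is spanned by finitely many disjoint embedded spheres $S_i$ with $\int_{S_i}\sigma<8\pi$ and intrinsic diameter less than $D$.
\end{lemma}

\begin{proof}
We may assume $H_2(N)\ne0$. Let $\mathcal F\subset H_2(N)$ be the set of classes of closed surfaces of area at most $8\pi/\epsilon$. These classes lie in the integral lattice, and each closed $2$-form has bounded periods on them. Hence $\mathcal F$ is finite. A rational vector space is not a finite union of proper subspaces. So there is a class $\beta$ that lies in no proper subspace spanned by elements of $\mathcal F$. After clearing denominators, $\beta$ comes from an integral class.

Choose $\phi$ with $R_\phi(g)>\sigma$, where $g$ is the metric of $N$. Let $\sum m_iS_i$ be the representative of this integral class given by (B) for the metric $e^\phi g$. Each $S_i$ minimizes $\int e^\phi\,\mathrm d\mu_g$ among nearby surfaces, so Lemma \ref{Lem: descent} with $h=0$ gives $R^*(S_i)>\sigma$. By Corollary \ref{Cor: surface}, $S_i$ is a sphere with the stated bounds. In particular $\area S_i<8\pi/\epsilon$, so $[S_i]\in\mathcal F$. The span of the $[S_i]$ contains $\beta$, and hence it is all of $H_2(N)$.
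\end{proof}

The next lemma is the distance level argument of Gromov and Lawson \cite[Section 10]{GL}, run with $\mu$-bubbles as in \cite{CL,CLS,OAIc}.

\begin{lemma}\label{Lem: annulus}
Let $V$ be a complete connected $3$-manifold without boundary, with $H_1(V)=0$ and $R^*(V)>2\epsilon$. Let $p\in V$ and $\rho=\dist(p,\cdot)$. If $\rho$ oscillates by at most $3D$ on a connected set $C$, then $\diam C\le9D$.
\end{lemma}

\begin{proof}
Let $m=\inf_C\rho$. If $m\le D$, then $C$ lies within $4D$ of $p$ and we are done. Otherwise apply Lemma \ref{Lem: cutting} with $a=m-D$. The region $\Omega$ contains $p$ in its interior and misses $C$, and $\rho>m-D$ on $\partial\Omega$.

A generic path from $p$ to $C$ crosses some component $S$ of $\partial\Omega$ an odd number of times. Since $H_1(V)=0$, the surface $S$ separates $V$. It therefore separates $p$ from all of the connected set $C$. So a shortest path from any $x\in C$ to $p$ meets $S$, and it does so within distance $\rho(x)-(m-D)\le4D$ of $x$. Finally $\diam S<D$ by Corollary \ref{Cor: surface}.
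\end{proof}

\begin{proposition}\label{Prop: pieces}
A closed $3$-manifold $N$ with $R^*(N)>2\epsilon$ contains finitely many disjoint closed connected oriented surfaces $\Sigma_j$ such that every component of $N\setminus\bigcup_j\Sigma_j$ has diameter at most $9D$ in $N$.
\end{proposition}

\begin{proof}
We may assume that $N$ is connected. Let $\mathcal S$ be the union of the spheres given by Lemma \ref{Lem: spanning}. They span $H_2(N)$, so the last map in the exact sequence
\[
0=H^1(\mathcal S)\to H^2(N,\mathcal S)\to H^2(N)\to H^2(\mathcal S)
\]
is injective. By duality, $H_1(N\setminus\mathcal S)\cong H^2(N,\mathcal S)=0$.

Cut $N$ open along $\mathcal S$, and let $W$ be a component of the resulting compact manifold. Let $V\to N$ be the covering that corresponds to the image of $\pi_1(W)$ in $\pi_1(N)$. The natural map $W\to N$ lifts to a map $\iota:W\to V$ which is surjective on $\pi_1$. Since $H_1(W)=0$, we get $H_1(V)=0$. Thus Lemma \ref{Lem: annulus} applies to $V$ and to the distance $\rho$ from any of its points.

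On each boundary sphere of $W$, the function $\rho\circ\iota$ oscillates by less than $D$. A partition of unity therefore gives a smooth function $u$ on $W$ that is constant on each boundary sphere and satisfies $|u-\rho\circ\iota|<D$. (A similar adjustment near the boundary is made in \cite{WZ}.) Divide the range of $u$ into intervals of length at most $D$ by finitely many regular values that are not taken on $\partial W$. The corresponding level sets are disjoint closed oriented surfaces in $\Int W$.

Let $P$ be a component of their complement in $\Int W$. Then $\rho$ oscillates by at most $3D$ on the connected set $\iota(P)$. So $\iota(P)$ has diameter at most $9D$ in $V$, and the same bound holds for its projection $P$ in $N$. We take as the $\Sigma_j$ the spheres of $\mathcal S$ together with the components of these level sets, for all $W$.
\end{proof}

\section{Proof of main theorems}

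\subsection{Finding the sphere}
We recall two elementary properties of coverings; compare \cite[Section 2]{CL}. Closed metric balls are denoted by $B(x,r)$.

\begin{lemma}\label{Lem: cover}
Let $X$ be the universal covering of a closed connected Riemannian manifold. If $X$ is non-compact, then it contains a line. Moreover, for each $r>0$ there is $\Phi(r)\ge r$ such that, for every $x\in X$, a cycle in $B(x,r)$ that bounds in $X$ also bounds in $B(x,\Phi(r))$.
\end{lemma}

\begin{proof}
Fix $o\in X$ and let $\delta$ be the diameter of the base. Deck transformations move any point into $B(o,\delta)$. If $X$ is non-compact, there are thus arbitrarily long minimizing segments with midpoints in $B(o,\delta)$, and a subsequence converges to a line.

Next take a compact smooth region $K\supset B(o,r+\delta)$. The kernel of $H_*(K)\to H_*(X)$ is finite dimensional, so it already maps to zero in the homology of some ball $B(o,r')\supset K$. Put $\Phi(r)=r'+\delta$.
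\end{proof}

\begin{proposition}\label{Prop: sphere}
Let $M$ be as in Theorem \ref{Thm: dominated}. Let $g$ be a metric and $\sigma\ge0$ a continuous function on $M$ such that $R^*(M,g)>\sigma$. Then there is a homotopically non-trivial smooth map $s:\mathbf S^2\to M$ with
\[
\int_{\mathbf S^2}\sigma\circ s\,\mathrm d\mu_{s^*g}<8\pi.
\]
\end{proposition}

\begin{proof}
We may assume $n=5$. Indeed, multiplying $M$ and $M_0$ by a flat torus $T^{5-n}$ preserves the hypotheses, and the projection $M\times T^{5-n}\to M$ is injective on $\pi_2$ and does not increase areas.

\smallskip
\emph{Step 1. Construction of $N$.} Make $F$ smooth, and give $M_0$ a metric so large that $F$ does not increase lengths. Since $H_5(X)=0$, the manifold $X$ is non-compact and contains a line $\gamma$. Let $\pi:X\to M_0$ be the covering map, and consider
\[
Y=\{(y,x)\in M\times X: F(y)=\pi(x)\},\qquad f(y,x)=x.
\]
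Then $Y$ is a covering of $M$, possibly disconnected, and we give it the lifted metric. The map $f:Y\to X$ does not increase lengths, and it is proper because $M$ is compact. Its fibers are identified with those of $F$, so $\deg f=\deg F\ne0$.

As $M$ is compact, there is $\epsilon>0$ with $R^*(Y)>\sigma+4\epsilon$. With $D$ as in Section 2 and $\Phi$ as in Lemma \ref{Lem: cover}, put
\[
\Lambda=9D,\qquad L=\Phi\bigl(\Lambda+\Phi(\Lambda)\bigr).
\]
Let $N\subset Y$ be given by Lemma \ref{Lem: linking} for this $L$. It satisfies $R^*(N)>\sigma+2\epsilon$.

\smallskip
\emph{Step 2. The map $f_*:H_2(N)\to H_2(X)$ is non-zero.} Suppose that it is zero. Let $\Sigma_j$ be the surfaces of Proposition \ref{Prop: pieces}, and let $P_k$ be the closures of the components of their complement. We view them as chains in a triangulation of $N$. Then
\[
N=\sum_kP_k,\qquad\partial P_k=\sum_je_{kj}\Sigma_j,\qquad\sum_ke_{kj}=0\ \text{ for each }j,
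\]
where $e_{kj}\ne0$ only if $\Sigma_j\subset P_k$.

Each $\Sigma_j$ lies in some $P_k$, so $f(\Sigma_j)$ has diameter at most $\Lambda$. By our supposition $f_\#\Sigma_j$ bounds in $X$. Hence $f_\#\Sigma_j=\partial C_j$ for a chain $C_j$ lying within $\Phi(\Lambda)$ of a point of $f(\Sigma_j)$. The chains
\[
Z_k=f_\#P_k-\sum_je_{kj}C_j
\]
are $3$-cycles, and their sum is $f_\#N$. Choose $x_k\in f(P_k)$. Then $Z_k$ lies in $B(x_k,\Lambda+\Phi(\Lambda))$. Since $H_3(X)=0$, it bounds in $B(x_k,L)$, and this ball misses $\gamma$. Thus $f_\#N$ bounds in $X\setminus\gamma$, contrary to Lemma \ref{Lem: linking}.

\smallskip
\emph{Step 3. Conclusion.} By Lemma \ref{Lem: spanning}, $H_2(N)$ is spanned by spheres $S_i$ with $\int_{S_i}(\sigma+2\epsilon)<8\pi$. By Step 2, one of them has $f_*[S_i]\ne0$. This sphere is homotopically non-trivial in $Y$, and so is its image under the covering map $Y\to M$.
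\end{proof}

\subsection{Proof of Theorems \ref{Thm: main} and \ref{Thm: dominated}}
It suffices to prove Theorem \ref{Thm: dominated}.

\begin{proof}[Proof of Theorem \ref{Thm: dominated}]
We distinguish two cases.

\smallskip
\emph{Case 1. $\Ric(g)$ has a negative eigenvalue somewhere.} Using a cutoff function, choose a $1$-form $\omega$ such that $\zeta=\omega\otimes\omega$ satisfies $\int_M\langle\Ric(g),\zeta\rangle<0$. For $g_t=g+t\zeta$ we have, by \cite[Theorem 1.174]{Bes},
\[
R(g_t)=R(g)+tw+O(t^2),\qquad w=-\langle\Ric(g),\zeta\rangle+\Div(\Div\zeta-\mathrm d\tr\zeta).
\]
The mean value $c$ of $w$ is positive. Solve $2\Delta_g\psi=w-c$. Then, uniformly on $M$,
\[
R_{t\psi}(g_t)=R(g)+ct+O(t^2).
\]
So $R^*(M,g_t)>R(g)\ge0$ for small $t>0$. Apply Proposition \ref{Prop: sphere} to $g_t$ with $\sigma=R(g)$. Since $g\le g_t$, the resulting non-trivial sphere $s$ satisfies
\[
\int_{\mathbf S^2}R(g)\circ s\,\mathrm d\mu_{s^*g}\le\int_{\mathbf S^2}R(g)\circ s\,\mathrm d\mu_{s^*g_t}<8\pi.
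\]
Hence $\pi_2(M)\ne0$ and $Q_{GB}(M,g)<8\pi$.

\smallskip
\emph{Case 2. $\Ric(g)\ge0$.} Write $\hat M=K\times\mathbf R^k$ as in (C). We claim that $\dim K\le2$. In the setting of Theorem \ref{Thm: main} this is immediate, because $H_{\dim K}(\hat M)\ne0$. In general, $F_*\pi_1(M)$ has finite index in $\pi_1(M_0)$, because $\deg F\neq0$. So $\pi_1(M_0)$ has a subgroup of finite index isomorphic to $\mathbf Z^l$ with $l\le k$. In the spectral sequence
\[
H_p(\mathbf Z^l;H_q(X))\Longrightarrow H_{p+q}(X/\mathbf Z^l)
\]
all terms with $p>l$ or $q>2$ vanish. As $X/\mathbf Z^l$ is a closed oriented $n$-manifold, we get $n\le l+2\le k+2$, which is the claim.

Since $K$ is closed and simply connected, it is a point or a $2$-sphere. If it is a point, then $g$ is flat. Otherwise $K=(\mathbf S^2,g_1)$ has nonnegative curvature, and $\pi_2(M)\cong\mathbf Z$. Lift a non-trivial sphere $s$ to $\hat M$ and project it to $K$. The resulting map has non-zero degree, so it is onto. The projection does not increase areas, and the scalar curvature of $\hat M$ is the pullback of $R(g_1)\ge0$. By the area formula,
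\begin{equation}\label{Eq: product}
\int_{\mathbf S^2}R(g)\circ s\,\mathrm d\mu_{s^*g}\ge\int_KR(g_1)\,\mathrm d\mu_{g_1}=8\pi,
\end{equation}
with equality for the sphere $K\times\{0\}$. Hence $Q_{GB}(M,g)=8\pi$.

\smallskip
The inequality is strict in Case 1, and every product described in Theorem \ref{Thm: main} falls under Case 2. This also proves the statement about equality.
\end{proof}

\subsection{Proof of Corollary \ref{Cor: systole}}

\begin{proof}
The metric is not flat, so Theorem \ref{Thm: dominated} gives $\pi_2(M)\ne0$ and
\[
\min_MR(g)\cdot\sys_2(M,g)\le Q_{GB}(M,g)\le8\pi.
\]
Equality throughout forces $\hat M=(\mathbf S^2,g_1)\times\mathbf R^{n-2}$. For such a product, the projection argument behind \eqref{Eq: product} gives $\sys_2(M,g)=\area(\mathbf S^2,g_1)$. Since $\int R(g_1)\,\mathrm d\mu_{g_1}=8\pi$, equality then holds exactly when $R(g_1)$ is constant.
\end{proof}

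\end{document}
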